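\documentclass[12pt]{amsart}
\usepackage{amssymb, enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Multi-way expanders and atoms]{Multi-way expanders and atoms of vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mimura proved universal inequalities between consecutive multi-way isoperimetric constants of a finite connected vertex-transitive graph, and deduced that multi-way expanders made of such graphs are ordinary expanders. We give a short, self-contained proof by the classical method of atoms. It yields the stronger bounds $h_n\geq\min\{1,h_{n+1}/4\}$ for the edge boundary and $\iota_{n+1}\leq 6\iota_n$ for the symmetric vertex boundary. A variant of the argument recovers Mimura's imprimitivity theorem, also with an absolute constant.
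\end{abstract}

\keywords{Expanders; multi-way isoperimetric constants; atoms; imprimitive actions}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $\Gamma=(V,E)$ is a finite simple undirected graph. For $X\subseteq V$, we write $X^c=V\setminus X$. The \textit{edge boundary} $\partial X$ is the set of edges between $X$ and $X^c$, and the \textit{symmetric vertex boundary} $\delta X$ is the set of all endpoints of these edges. A \textit{translate} of $X$ is a set $gX$ with $g\in\mathrm{Aut}(\Gamma)$. A non-empty set $B\subseteq V$ is a \textit{block} if each of its translates is equal to $B$ or disjoint from $B$. When $\Gamma$ is vertex-transitive, the translates of a block form a partition of $V$, called a \textit{system of imprimitivity}.

\begin{definition}
For $2\leq n\leq |V|$, the \textit{$n$-way isoperimetric constant} and the \textit{$n$-way symmetric vertex isoperimetric constant} of $\Gamma$ are
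\[
h_n(\Gamma)=\min\max_{1\leq i\leq n}\frac{|\partial A_i|}{|A_i|}
\quad\textrm{and}\quad
\iota_n(\Gamma)=\min\max_{1\leq i\leq n}\frac{|\delta A_i|}{|A_i|},
\]
where both minima range over the partitions $(A_1,\ldots,A_n)$ of $V$ with non-empty parts.
\end{definition}

Graphs $\Gamma_m$ of bounded degree, whose orders tend to infinity, are called \textit{$n$-way expanders} if $\inf_m h_n(\Gamma_m)>0$. For $n=2$, these are the usual expanders. Multi-way constants are tied to the Laplace spectrum by the higher-order Cheeger inequality of Lee--Oveis Gharan--Trevisan \cite{LGT}, and to decompositions into expanding pieces by the work of Tanaka \cite{Tanaka}. In general, $h_{n+1}$ is not controlled by $h_n$, as one sees by joining $n$ large expanders with a few edges. Such examples have little symmetry, which led to the following question, recorded in \cite{Mimura}.

\begin{question}[K. Fujiwara]\label{question:F}
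If connected Cayley graphs form a sequence of $n$-way expanders, must they form a sequence of expanders?
\end{question}

Mimura showed that they must, by means of the following inequalities.

\begin{theorem}[{Mimura \cite[Main Theorem]{Mimura}}]\label{thm:Mimura}
Every finite connected vertex-transitive graph $\Gamma$ satisfies, for $2\leq n\leq |V|-1$,
\[
h_n(\Gamma)\geq\frac{h_{n+1}(\Gamma)}{10n+h_{n+1}(\Gamma)},\qquad
\iota_n(\Gamma)\geq\frac{2\iota_{n+1}(\Gamma)}{20n+\iota_{n+1}(\Gamma)},
\]
and $\iota_{n+1}(\Gamma)\leq(11n+1)\iota_n(\Gamma)$.
\end{theorem}

Related comparisons, under a curvature hypothesis in place of symmetry, are due to Liu--Peyerimhoff \cite{LP}.

The only earlier proof of Theorem~\ref{thm:Mimura} that we know is the original one. Starting from a gap between $h_n$ and $h_{n+1}$, it turns an approximate action on some parts of an optimal partition into a homomorphism to a symmetric group, shows that all $n$ parts are involved, averages in $\ell_1(V)$ to obtain a nearby system of imprimitivity, and concludes with Hall's marriage theorem. Our purpose is to replace this by the choice of a single extremal set. The outcome is a stronger statement.

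\begin{mthm}[Main Theorem]\label{mthm:main}
Every finite connected vertex-transitive graph $\Gamma$ satisfies, for $2\leq n\leq |V|-1$,
\[
h_n(\Gamma)\geq\min\left\{1,\frac{h_{n+1}(\Gamma)}{4}\right\},\qquad
\iota_n(\Gamma)\geq\min\left\{1,\frac{\iota_{n+1}(\Gamma)}{4}\right\},
\]
and $\iota_{n+1}(\Gamma)\leq 6\iota_n(\Gamma)$.
\end{mthm}

All three assertions of Theorem~\ref{thm:Mimura} follow, because for $t\geq 0$,
\[
\min\left\{1,\frac t4\right\}\geq\frac{t}{10n+t},\qquad
\frac t6\geq\frac{2t}{20n+t},\qquad\textrm{and}\qquad 6\leq 11n+1.
\]
Iterating Theorem~\ref{mthm:main} gives the answer to Question~\ref{question:F} in the following form.

\begin{corollary}
If $\Gamma$ is connected and vertex-transitive and $2\leq n\leq|V|$, then $h_2(\Gamma)\geq 4^{2-n}\min\{1,h_n(\Gamma)\}$. Thus connected vertex-transitive $n$-way expanders are expanders.
\end{corollary}

Theorem~\ref{mthm:main} says that $h_{n+1}\leq 4h_n$ whenever $h_n<1$. In this range, Theorem~\ref{thm:Mimura} gives the factor $10n/(1-h_n)$ in place of $4$. The range cannot be enlarged: for each $n$ there are connected Cayley graphs with $h_n\leq 1$ and with $h_{n+1}$ arbitrarily large \cite[Section~3]{Mimura}.

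In \cite{Mimura}, Theorem~\ref{thm:Mimura} is deduced from a theorem on imprimitivity. We have no need of that theorem, but our method recovers it as well.

\begin{mthm}\label{mthm:imprimitive}
Suppose that $\Gamma$ is vertex-transitive, not necessarily connected, that $2\leq n\leq|V|-1$, and that $h_{n+1}(\Gamma)>\min\{8,2(n+1)\}\,h_n(\Gamma)$. Then for each partition $(A_1,\ldots,A_n)$ achieving $h_n(\Gamma)$, there is a system of imprimitivity $(V_1,\ldots,V_n)$ which also achieves $h_n(\Gamma)$ and satisfies
\[
|V_i\triangle A_i|\leq\frac{h_n(\Gamma)}{h_{n+1}(\Gamma)-h_n(\Gamma)}|V|\qquad(1\leq i\leq n).
\]
The same is true with $\iota$ in place of $h$.
\end{mthm}

Mimura's version assumes $h_{n+1}>2(n+1)h_n$ and has the error bound $4h_n|V|/h_{n+1}$. Theorem~\ref{mthm:imprimitive} answers \cite[Question~9.1(2)]{Mimura}, which asks whether $2(n+1)$ can be replaced by an absolute constant.

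\medskip
\noindent
\textbf{Plan of the proof of Theorem~\ref{mthm:main}.}
Let $a$ be the size of the smallest part of an optimal $n$-partition. Among the cuts with at least $a/4$ vertices on each side, take one with least boundary, and subject to that, with a side $B$ as small as possible.

\noindent
\textbf{Step~1.} If $|B|\geq a/2$, then $B$ is a block.

\noindent
\textbf{Step~2.} We compare $|B|$ with $a$. If $|B|\leq a/2$, we make $B$ an extra part. If $a/2<|B|<a$, the translates of $B$ supply more than $n$ parts. If $|B|\geq a$, connectedness forces $h_n(\Gamma)\geq 1$.

\medskip
Step~1 is a classical argument, which we reprove in the form that we need. The method of atoms goes back to Watkins \cite{Watkins} and Mader \cite{Mader}. Atoms with a lower bound on the two sides are due to Hamidoune \cite{Ham96, Ham08}, and Lemma~\ref{lem:atom} is a variant of his intersection property. Small cuts with large sides were also used to find blocks by van den Heuvel--Jackson \cite{HJ}; see DeVos--Mohar \cite{DM} for further results of this kind. From \cite{Mimura} we keep two ideas: to test $h_{n+1}$ by cutting an optimal $n$-partition with a set of small boundary, and to obtain the value $1$ from the edges leaving a block. What we add is the observation that an atom at scale $a/4$ does all the remaining work.

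\medskip
\noindent
\textbf{Organization of this paper.}
Sections~\ref{sec:atoms} and~\ref{sec:main} carry out the two steps. They contain the whole proof of Theorem~\ref{mthm:main} and use no outside result. Section~\ref{sec:imprimitive} is a supplement that proves Theorem~\ref{mthm:imprimitive}, and Section~\ref{sec:questions} lists two questions.

\section{Step~1: Large atoms are blocks}\label{sec:atoms}

We handle both boundaries together. From now on, either $b(X)=|\partial X|$ and $c_n=h_n(\Gamma)$, or $b(X)=|\delta X|$ and $c_n=\iota_n(\Gamma)$. In both cases $b(X^c)=b(X)=b(gX)$ for $g\in\mathrm{Aut}(\Gamma)$. The next lemma is the usual submodularity of cuts.

\begin{lemma}\label{lem:submodular}
For all $X,Y\subseteq V$, each of the sums
\[
b(X\cap Y)+b(X^c\cap Y^c)\qquad\textrm{and}\qquad b(X\setminus Y)+b(Y\setminus X)
\]
is at most $b(X)+b(Y)$. In particular, so are $b(X\cup Y)$ and $b(X\setminus Y)$.
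\end{lemma}

\begin{proof}
Say that $X$ \textit{splits} a set $F$ if $F$ meets both $X$ and $X^c$. Then $|\partial X|$ counts the edges split by $X$, and $|\delta X|$ counts the vertices whose closed neighborhood is split by $X$. Fix $F\subseteq V$. If one of $X\cap Y$ and $X^c\cap Y^c$ splits $F$, then $X$ or $Y$ does. If both split $F$, then $F$ meets both, so $X$ and $Y$ each split $F$. Summing over the edges, or over the vertices, bounds the first sum. For the second, replace $Y$ by $Y^c$.
\end{proof}

\begin{definition}
Let $k>0$ be real. A set $X\subseteq V$ is \textit{$k$-admissible} if $|X|\geq k$ and $|X^c|\geq k$. A \textit{$k$-atom} is a $k$-admissible set $B$ for which $b(B)$ is least and, subject to that, $|B|$ is least.
\end{definition}

Comparing a $k$-atom $B$ with $B^c$ shows that $|B|\leq|V|/2$.

\begin{lemma}\label{lem:atom}
A $k$-atom $B$ with $|B|\geq 2k$ is a block.
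\end{lemma}

\begin{proof}
Let $B'$ be a translate of $B$. Since $|B|\geq 2k$, one of the two pairs
\[
(P,Q)=(B\cap B',\,(B\cup B')^c),\qquad (P,Q)=(B\setminus B',\,B'\setminus B)
\]
has $|P|\geq k$. In either pair $|Q|\geq|P|$, because $|B|=|B'|\leq|V|/2$. The disjoint sets $P$ and $Q$ are therefore both $k$-admissible, so $b(P)\geq b(B)$ and $b(Q)\geq b(B)$. By Lemma~\ref{lem:submodular}, $b(P)+b(Q)\leq 2b(B)$, and hence $b(P)=b(B)$. As $P\subseteq B$, the minimality of $|B|$ gives $P=B$. This means that $B'=B$ or $B'\cap B=\emptyset$.
\end{proof}

\section{Step~2: Proof of Theorem~\ref{mthm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~$\ref{mthm:main}$]
Let $(A_1,\ldots,A_n)$ achieve $c_n$, with smallest part $A_1$, and put $a=|A_1|\leq|V|/n$. The set $A_1$ is $(a/4)$-admissible. Hence an $(a/4)$-atom $B$ exists, and
\begin{equation}\label{eq:B}
b(B)\leq b(A_1)\leq c_n a\leq 4c_n|B|.
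\end{equation}
We show that $c_{n+1}\leq 4c_n$ or $c_n\geq 1$.

\smallskip
\noindent
\textit{Case 1: $|B|\leq a/2$.} Each $A_i\setminus B$ contains at least half of $A_i$. By Lemma~\ref{lem:submodular} and \eqref{eq:B},
\[
b(A_i\setminus B)\leq b(A_i)+b(B)\leq 2c_n|A_i|\leq 4c_n|A_i\setminus B|.
\]
The partition $(B,A_1\setminus B,\ldots,A_n\setminus B)$ thus gives $c_{n+1}\leq 4c_n$.

\smallskip
\noindent
\textit{Case 2: $a/2<|B|<a$.} By Lemma~\ref{lem:atom}, the translates of $B$ partition $V$, and there are $|V|/|B|>n$ of them. Merge some of them until exactly $n+1$ parts remain. Since $b(X\cup Y)\leq b(X)+b(Y)$, we get $c_{n+1}\leq b(B)/|B|\leq 4c_n$.

\smallskip
\noindent
\textit{Case 3: $|B|\geq a$.} Again $B$ is a block. An automorphism sending one vertex of $B$ to another preserves $B$, so all vertices of $B$ have the same number $r$ of neighbors outside $B$. Since $\Gamma$ is connected and $B\neq V$, we have $r\geq 1$. For either boundary, it follows that $a\leq|B|\leq b(B)\leq c_n a$. Hence $c_n\geq 1$.

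\smallskip
This proves the first two inequalities. For the last one, take $c_n=\iota_n(\Gamma)$. As $n<|V|$, some $A_i$ has at least two vertices. Divide it in any way into two pieces of size at least $|A_i|/3$. Each piece $X$ satisfies $\delta X\subseteq A_i\cup\delta A_i$, so
\begin{equation}\label{eq:split}
\iota_{n+1}(\Gamma)\leq 3(1+\iota_n(\Gamma)).
\end{equation}
If $\iota_n(\Gamma)\geq 1$, the right-hand side is at most $6\iota_n(\Gamma)$. If $\iota_n(\Gamma)<1$, we already know that $\iota_{n+1}(\Gamma)\leq 4\iota_n(\Gamma)$.
\end{proof}

\section{Remark on imprimitivity: Proof of Theorem~\ref{mthm:imprimitive}}\label{sec:imprimitive}

Section~\ref{sec:main} used connectedness only to get $r\geq 1$, so the rest of it is available here. The block found there may have fewer than $n$ translates. To obtain exactly $n$, we add to $b(X)$ a multiple of $|X|$, a device that Tao \cite{Tao} used for Hamidoune's atoms.

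\begin{proof}[Proof of Theorem~$\ref{mthm:imprimitive}$]
Write $c=c_n$, and let $a=|A_1|$ be the size of the smallest part. First, we find a block $B$ with at most $n$ translates such that
\begin{equation}\label{eq:block}
b(B)\leq c|B|\qquad\textrm{and}\qquad |B|\leq\tfrac34(|A_i|+|A_j|)\quad\textrm{for all } i\neq j.
\end{equation}
If $n=2$, the gap excludes Cases~1 and~2 above, so an $(a/4)$-atom is a block with $a\leq|B|\leq|V|/2$. It satisfies \eqref{eq:block} by \eqref{eq:B}, and the merging in Case~2 shows that it has at most two translates.

If $n\geq 3$, then $c_{n+1}>8c$. Let $B$ be a smallest minimizer of $f(X)=b(X)+2c|X|$ over the sets with $|X|\geq a/3$. Comparison with $A_1$ gives
\begin{equation}\label{eq:penalty}
0\leq b(B)\leq 3ca-2c|B|\leq 7c|B|.
\end{equation}
Thus $|B|\leq 3a/2$; when $c=0$, this holds because $A_1$ is itself a minimizer. If we had $|B|\leq 2a/3$, then $|A_i|\leq 3|A_i\setminus B|$ and
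\[
b(A_i\setminus B)\leq b(A_i)+b(B)\leq 2c|A_i|+2c(|A_i|-|B|)\leq 8c|A_i\setminus B|,
\]
so the partition of Case~1 would give $c_{n+1}\leq 8c$. Hence $|B|>2a/3$. For a translate $B'$ of $B$, one of the pairs $(P,Q)=(B\cap B',B\cup B')$ and $(B\setminus B',B'\setminus B)$ then consists of sets of size at least $a/3$. Lemma~\ref{lem:submodular} gives $f(P)+f(Q)\leq 2f(B)$, so $P$ is a minimizer and $P=B$. Therefore $B$ is a block. By \eqref{eq:penalty} and merging, it has at most $n$ translates. So $|B|\geq a$, and \eqref{eq:block} follows from \eqref{eq:penalty} and $|B|\leq 3a/2$.

Secondly, every union $U$ of translates of $B$ satisfies
\begin{equation}\label{eq:union}
b(A_i\cap U)\leq c|A_i|+c|A_i\cap U|.
\end{equation}
Indeed, let $r$ be as in Case~3. For the edge boundary, $r=b(B)/|B|\leq c$, and an edge leaving $A_i\cap U$ either leaves $A_i$ or joins two different translates. For the vertex boundary, $r\geq 1$ would give $c\geq b(B)/|B|\geq 1$, and then $c_{n+1}\leq 6c$ by \eqref{eq:split}. So $r=0$ and $b(U)=0$, and Lemma~\ref{lem:submodular} gives \eqref{eq:union}.

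Finally, put $\varepsilon=c/(c_{n+1}-c)<1/5$. By \eqref{eq:union}, if $|A_i\cap U|>\varepsilon|A_i|$, then $b(A_i\cap U)<c_{n+1}|A_i\cap U|$. The same applies to $U^c$. By the definition of $c_{n+1}$, one of $A_i\cap U$ and $A_i\setminus U$ therefore has size at most $\varepsilon|A_i|$. Let $V_i$ be a minimal union of translates with $|A_i\cap V_i|>\varepsilon|A_i|$. Then $|A_i\cap V_i|\geq(1-\varepsilon)|A_i|>2\varepsilon|A_i|$, so by minimality $V_i$ is a single translate. If $V_i=V_j$ with $i\neq j$, then $|B|>\frac45(|A_i|+|A_j|)$, contrary to \eqref{eq:block}. Hence $V_1,\ldots,V_n$ are distinct and are all the translates of $B$. They achieve $c_n$ by \eqref{eq:block}. Moreover, $V_i\triangle A_i$ lies in $\bigcup_j(A_j\setminus V_j)$, which has at most $\varepsilon|V|$ elements.
\end{proof}

\section{Further questions}\label{sec:questions}

\begin{question}
\begin{enumerate}[$(1)$]
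\item What is the least $C$ such that $h_n(\Gamma)\geq\min\{1,h_{n+1}(\Gamma)/C\}$ for all $\Gamma$ and $n$ as in Theorem~$\ref{mthm:main}$? Cycles of length divisible by $6$ have $h_2<1$ and $h_3=\frac32h_2$, so $\frac32\leq C\leq 4$.
\item Mimura \cite[Question~9.1(3)]{Mimura} asks for an analogue of Theorem~$\ref{thm:Mimura}$ for consecutive Laplace eigenvalues. Can one be obtained from a notion of atom for functions instead of sets?
\end{enumerate}
\end{question}

\end{document}
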